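\documentclass[11pt]{amsart}
\usepackage[top=4cm, bottom=4cm, left=2.4cm, right=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\sfd}{{\sf d}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\core}{core}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
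\numberwithin{equation}{section}

\begin{document}

\title{Scalar and Banach-valued $W^{1,1}$-extension sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the extendability of real-valued and Banach-valued $W^{1,1}$ and $BV$ maps from subsets of $\R^n$. In every dimension $n\ge 3$ we construct a bounded domain from which all real-valued $W^{1,1}$ and $BV$ functions extend, but which carries a $c_0$-valued $W^{1,1}$ map that has no extension even to a $BV$ map. In the plane we prove that every bounded $W^{1,1}$-extension domain extends Sobolev maps into every Banach space, with a constant independent of the target. A corresponding estimate holds for all compact planar $BV$-extension sets. Both results come from comparing cuts with distances in planar graphs.
\end{abstract}

\maketitle

\section{Introduction}

Describing the sets from which Sobolev functions extend to the whole space is a classical problem. Lipschitz domains and uniform domains have this property for every exponent \cite{Stein,Jones}, and every extension domain satisfies a measure density condition \cite{HKT}. For the exponent $p=1$ more can be said, because the coarea formula reduces statements about functions to statements about sets. In this way $BV$-extension domains are characterized by the extendability of sets of finite perimeter \cite{BM}, and $W^{1,1}$-extension domains by a strong form of the same property \cite{GR22}. See \cite{CKR} for metric measure spaces and \cite{KMS,KRZ} for simply connected planar domains.

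Closed sets were taken up by Caputo, Koivu, Lu\v{c}i\'c and Rajala \cite{CKLR}. They ask when the extension property for one function space passes to another, and they prove that a compact planar $BV$-extension set with finitely many complementary components is a $W^{1,1}$-extension set. Further planar results were obtained recently in \cite{GR26}.
\smallskip

All these works concern real-valued functions. Here we vary the target: \emph{if real-valued functions extend from a set, do Banach-valued maps extend as well?} For $1<p<\infty$ this was asked by Garc\'ia-Bravo, Ikonen and Zhu \cite[Question 1.1]{GIZ}. They confirmed it for domains in $\R^n$ when $p\ge n$, for planar Jordan domains, and for sets with measure density and a Poincar\'e inequality. They also showed that, under measure density, Haj{\l}asz--Sobolev maps extend for every target, even when $p=1$. Their treatment of $W^{1,p}$ depends on maximal functions and leaves out $p=1$, which is the case studied here.

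For a bounded domain $\Omega\subset\R^n$ and a Banach space $V\neq\{0\}$, consider the following properties. The spaces are defined in Section \ref{sec:prelim}.
\begin{itemize}
\item[$(W^{1,1}_V)$] There is $C$ such that each $f\in W^{1,1}(\Omega;V)$ is the restriction of some $F\in W^{1,1}(\R^n;V)$ with $\|F\|_{W^{1,1}}\le C\|f\|_{W^{1,1}}$.
\item[$(BV_V)$] The same holds with $BV$ in place of $W^{1,1}$.
\end{itemize}
We omit the subscript when $V=\R$. Composition with a linear functional, together with \cite[Lemma 2.4]{KMS}, gives
\[
(W^{1,1}_V)\ \Longrightarrow\ (W^{1,1})\ \Longrightarrow\ (BV)\ \Longleftarrow\ (BV_V).
\]

\begin{question}\label{q:main}
Does $(W^{1,1})$ imply $(W^{1,1}_V)$, and does $(BV)$ imply $(BV_V)$, for every Banach space $V$?
\end{question}

Extension by reflection and the operators of Stein and Jones work for every target, and we know of no earlier Euclidean domain whose extension property depends on the target. Our main result is that the answer depends on the dimension.

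\begin{theorem}\label{thm:main}
Let $n\ge 2$. The implication $(W^{1,1})\Rightarrow(W^{1,1}_V)$ holds for all bounded domains in $\R^n$ and all Banach spaces $V$ if and only if $n=2$.
\end{theorem}

It follows from Theorems \ref{thm:counter} and \ref{thm:domain} below.

\subsection*{Extension domains in dimension at least three}

For $n\ge3$ both parts of Question \ref{q:main} have a negative answer, in a strong form.

\begin{theorem}\label{thm:counter}
For every $n\ge3$ there is a bounded domain $\Omega\subset\R^n$ with the following properties.
\begin{enumerate}
\item Both $\Omega$ and $\overline\Omega$ are $W^{1,1}$-extension sets and $BV$-extension sets.
\item If the Banach space $V$ does not have finite cotype, for instance if $V=c_0$, then there is a smooth map $f\in W^{1,1}(\Omega;V)$ that is not the restriction of any map in $BV(\R^n;V)$.
\end{enumerate}
\end{theorem}

The theorem also has a consequence for real-valued functions. No extension operator for this domain bounds the gradient of the extension pointwise by an order-preserving operator applied to $|u|+|\nabla u|$, as the classical operators do (Remark \ref{rem:positive}).

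The domain is a ball with thin convex holes, each surrounding a flat wall. We place the walls so that the jump of any real-valued function across them is at most $9$ times its variation elsewhere, while for $\ell_\infty^k$-valued maps the ratio is as large as we wish (Theorem \ref{thm:walls}).

The basic step replaces a flat interface by a thin stack of interleaved plates, arranged in columns indexed by the vertices and edges of a diamond graph. A surface that crosses the stack without wasting area cuts neighbouring columns at nearly the same height. It therefore defines a Lipschitz function on the graph, and such a function cannot separate most diagonals of the graph well. We put walls between the columns at the two ends of each diagonal. A vector-valued map separates all of these pairs at once. If the stack has relative thickness $\eta$, the walls have area of order $\eta$, whereas the area of the interface grows only by order $\eta^2$. So the step can be repeated about $1/\eta$ times, and the small advantage of the vector-valued map adds up. The graph must be drawn inside the interface, which is why $n\ge3$ is needed.

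The inequality for diamond graphs that we use is due to Newman and Rabinovich \cite{NR}. The idea of forcing cuts to be monotone in order to restrict their shape appears in work of Lee and Raghavendra \cite{LR} and of Cheeger and Kleiner \cite{CK} on embeddings into $L^1$.

\subsection*{Extension sets in the Euclidean plane}

In the plane we start from the closed sets considered in \cite{CKLR}, with no assumption on the complement.

\begin{theorem}\label{thm:compact}
Let $E\subset\R^2$ be a compact $BV$-extension set. There is a constant $C$ such that, for every Banach space $V$ and every Lipschitz map $f\colon\R^2\to V$, there is a compactly supported Lipschitz map $F\colon\R^2\to V$ with $F=f$ almost everywhere on $E$ and
\[
\|F\|_{W^{1,1}(\R^2;V)}\le C\int_E\bigl(\|f\|+\lip_a f\bigr)\,\d x .
\]
\end{theorem}

\begin{theorem}\label{thm:domain}
Every bounded $W^{1,1}$-extension domain $\Omega\subset\R^2$ satisfies $(W^{1,1}_V)$ for every Banach space $V$, with a constant that does not depend on $V$.
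\end{theorem}

The proof takes place on a fine grid. A theorem of Kumar \cite{Kumar} replaces $f$ near $E$ by an $\ell_1$-valued map that dominates the distances of $f$ across each hole. This map can be extended one coordinate at a time. Its extension defines a planar metric in which $f$ is Lipschitz, and a theorem of Lee and Naor \cite{LN} then extends $f$. The correspondence between cuts, $\ell_1$-valued maps and multicommodity flows behind this argument goes back to \cite{LLR}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{\bf General notation}
We write $|A|$ for the Lebesgue measure of $A$, $B(A,r)$ for its open $r$-neighbourhood, and $f_A$ for the mean of $f$ over $A$. The asymptotic Lipschitz constant is $\lip_af(x)=\inf_{r>0}\Lip(f,B(x,r))$. We fix a standard radial mollifier $\rho_\varepsilon$ that is positive exactly on $B(0,\varepsilon)$.

Banach spaces are real. By the Maurey--Pisier theorem \cite{MP}, $V$ fails to have finite cotype if and only if for every $k$ there is a linear map $J\colon\ell_\infty^k\to V$ with
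\begin{equation}\label{eq:cotype}
\|z\|\le\|Jz\|\le2\|z\|\qquad\text{for all }z\in\ell_\infty^k .
\end{equation}
Examples are $c_0$, $C([0,1])$ and the reflexive space $(\bigoplus_k\ell_\infty^k)_{\ell_2}$.
\smallskip

\paragraph{\bf Banach-valued $BV$ and $W^{1,1}$ maps}

\begin{definition}
Let $O\subset\R^n$ be open and let $f\in L^1(O;V)$ be Bochner integrable. We say that $f\in BV(O;V)$ if there is a finite Borel measure $\nu$ on $O$ such that $|D(\varphi\circ f)|\le\nu$ for all $\varphi\in V^*$ with $\|\varphi\|\le1$. The least such measure is denoted by $|Df|$. If it is absolutely continuous, we say that $f\in W^{1,1}(O;V)$ and denote its density by $\|\nabla f\|$. Both spaces have the norm $\|f\|_{L^1}+|Df|(O)$.
\end{definition}

This $W^{1,1}(O;V)$ is the Newtonian space used in \cite{GIZ}; see \cite[Section 7.1]{HKST}. Absolutely convergent series converge in it. For locally Lipschitz maps $\|\nabla f\|\le\lip_af$. For $C^1$ maps both quantities equal the operator norm of the differential. Mollification satisfies $\|\nabla(f*\rho_\varepsilon)\|\le|Df|*\rho_\varepsilon$. Hence the usual proof gives the Poincar\'e inequality
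\[
\int_B\|f-f_B\|\,\d x\le C(n)\diam(B)\,|Df|(B)
\]
on open balls and cubes $B$, for every $V$.
\smallskip

\paragraph{\bf Extension sets}
For a closed set $E\subset\R^n$, the spaces $BV(E)$ and $W^{1,1}(E)$ are those of the metric measure space $E$ with the Euclidean distance and the Lebesgue measure, as in \cite{CKLR}. The set $E$ is an extension set for one of them if every function in it has an extension to $\R^n$ with comparable norm. We use only the following facts.
\begin{enumerate}
\item[(E1)] If $E$ is compact and $u\colon\R^n\to\R$ is Lipschitz, then $\|u\|_{BV(E)}\le\int_E(|u|+|\nabla u|)\,\d x$. This is immediate from the definition.
\item[(E2)] A $W^{1,1}$-extension domain $\Omega$ is a $BV$-extension domain \cite[Lemma 2.4]{KMS}. It satisfies $|\Omega\cap B(x,r)|\ge cr^n$ for $x\in\overline\Omega$ and $r\le1$, so that $|\partial\Omega|=0$ \cite[Theorem 2]{HKT}. Consequently $\overline\Omega$ is a $W^{1,1}$- and $BV$-extension set \cite[Proposition 3.2]{CKLR}.
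\item[(E3)] If $E$ is a compact $BV$-extension set with $|E|>0$, then $|E\cap B(x,r)|\ge cr^n$ for all $r<\diam E$ and all $x$ in the support of the Lebesgue measure restricted to $E$ \cite[Proposition 4.2]{CKLR}.
\end{enumerate}
\smallskip

\paragraph{\bf Polyhedral maps}
A map $f\colon\R^n\to\ell_\infty^k$ is \emph{polyhedral} if it is almost everywhere equal to a finite sum of constant vectors times indicator functions of bounded convex polytopes. Up to an $\cH^{n-1}$-null set, its jump set is a finite disjoint union of relatively open $(n-1)$-dimensional convex polytopes $P$, its \emph{faces}, such that near every point of $P$ the map takes a value $f_P^+$ on one side and a value $f_P^-$ on the other. We have
\[
|Df|=\sum_P\|f^+_P-f^-_P\|\,\cH^{n-1}|_P .
\]
If $W$ is a finite disjoint union of closed $(n-1)$-dimensional parallelepipeds in an open set $O$ and $u\in W^{1,1}(O\setminus W)$, then $[u]$ denotes the difference of the two one-sided traces of $u$ on $W$.

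\section{Jumps across walls in dimension at least three}\label{sec:walls}

In this section we construct the walls. Throughout, $n\ge3$, $d=n-1$ and $U=(-1,2)^n$. Points of $\R^n$ are written as $(x,t)\in\R^d\times\R$, and the $t$-direction is called vertical.

\begin{theorem}\label{thm:walls}
For every integer $m\ge1$ there are finitely many pairwise disjoint closed $(n-1)$-dimensional parallelepipeds $W_i\subset U$, with union $W$, and a polyhedral map $f\colon\R^n\to\ell_\infty^k$ with compact support in $U$ and $\|f\|\le1$, such that the following hold.
\begin{enumerate}
\item Every $u\in W^{1,1}(U\setminus W)$ satisfies
\[
\int_W|[u]|\,\d\cH^{n-1}\le9\int_{U\setminus W}|\nabla u| .
\]
\item $|Df|(W)\ge\sqrt m/8$ and $|Df|(\R^n\setminus W)\le2n+2$.
\item Each $W_i$ has a neighbourhood in which $f$ is constant on either side of the hyperplane containing $W_i$.
\end{enumerate}
\end{theorem}

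We fix $m$ for the rest of the section.

\subsection{Layered diamond graphs}

Let $\Gamma_0$ be a single edge. To obtain $\Gamma_i$ from $\Gamma_{i-1}$, replace each edge $\{p,q\}$ by a four-cycle $p,v,q,w$ with new vertices $v$ and $w$. We call $\{v,w\}$ a \emph{diagonal} of level $i$. Let $\cV$ and $\cE$ be the sets of vertices and edges of $\Gamma_m$, and let $\cA$ be the set of diagonals of levels $1,\dots,m$. Each four-cycle can be drawn, with its diagonal, in a thin neighbourhood of the edge it replaces. So $(\cV,\cE\cup\cA)$ is a simple planar graph.

Let $\sfd$ be the path distance of $\Gamma_m$ with unit edges. We also apply it to edges, by identifying an edge with its midpoint. For $a=\{v,w\}\in\cA$ put $d_a=\sfd(v,w)$. There are $4^{i-1}$ diagonals of level $i$, each with $d_a=2^{m-i+1}$. Hence
\begin{equation}\label{eq:sumsq}
d_a\le2^m\qquad\text{and}\qquad\sum_{a\in\cA}d_a^2=m4^m .
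\end{equation}
For four real numbers arranged in a cycle, the sum of the squares of the two diagonal differences is at most the sum of the squares of the four side differences. Adding this over all four-cycles of the construction, as in \cite{NR}, we get for every $s\colon\cV\to\R$
\begin{equation}\label{eq:NR}
\sum_{\{v,w\}\in\cA}|s(v)-s(w)|^2\le\sum_{\{v,w\}\in\cE}|s(v)-s(w)|^2 .
\end{equation}

Put $M=2^{m+3}$. The \emph{plates} are the two symbols $0$ and $M$, the pairs $(j,v)$ with $v\in\cV$ and $j$ odd, and the pairs $(j,e)$ with $e\in\cE$ and $j$ even, where $0<j<M$. If $v$ is an endpoint of $e$, the \emph{chain} of $(v,e)$ is the sequence of plates
\[
0,\ (1,v),\ (2,e),\ (3,v),\ \dots,\ (M-2,e),\ (M-1,v),\ M .
\]
The \emph{excess} of a finite real sequence is
\[
\exc(c_0,\dots,c_r)=\sum_{i=1}^r|c_i-c_{i-1}|-|c_r-c_0|\ge0 .
\]
It vanishes exactly when the sequence is monotone. For a real function $c$ on the plates, $\Exc(c)$ is the sum of its excesses along all chains.

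\begin{lemma}\label{lma:scalar}
There is a constant $C_m$ such that every real function $c$ on the plates satisfies
\[
\sum_{a=\{v,w\}\in\cA}d_a\sum_{j\text{ odd}}|c(j,v)-c(j,w)|\le\sqrt m\,4^m\,|c(M)-c(0)|+C_m\Exc(c).
\]
\end{lemma}

\begin{proof}
Each of the three terms is the integral over $t\in\R$ of the same term for $\chi_{\{c>t\}}$. So we may assume that $c$ takes values in $\{0,1\}$. If $\Exc(c)>0$, then $\Exc(c)\ge1$ and the inequality holds with $C_m=M\sum_ad_a$.

Suppose that $\Exc(c)=0$, so that $c$ is monotone along every chain. If $c(0)=c(M)$, then $c$ is constant. Otherwise we may assume that $c(0)=1$ and $c(M)=0$. Let $s(v)$ be the number of odd $j$ with $c(j,v)=1$. By monotonicity, the inner sum on the left equals $|s(v)-s(w)|$.

Let $e=\{v,v'\}\in\cE$ and let $j\ge3$ be odd. If $c(j,v)=1$, then $c(j-1,e)=1$, and so $c(j-2,v')=1$. This shows that $|s(v)-s(v')|\le1$. Since $\cE$ has $4^m$ elements, the Cauchy--Schwarz inequality, \eqref{eq:sumsq} and \eqref{eq:NR} bound the left-hand side by $(m4^m)^{1/2}(4^m)^{1/2}$.
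\end{proof}

A vector-valued map does better by a factor of order $\sqrt m$.

\begin{lemma}\label{lma:vector}
There is a map $\psi$ from the plates to $\ell_\infty(\cV)$, with $\psi(0)=\psi(M)=0$ and $\|\psi\|\le M/2$, such that:
\begin{enumerate}
\item if $p$ and $p'$ are the plates in positions $j$ and $j'$ of one chain, then $\|\psi(p)-\psi(p')\|\le|j-j'|$;
\item for every $a=\{v,w\}\in\cA$,
\[
\frac{d_a}2\le\frac1M\sum_{j\text{ odd}}\|\psi(j,v)-\psi(j,w)\|\le d_a .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For a plate $(j,z)$ put
\[
\psi(j,z)=\bigl(\min\{j,\,M-j,\,2\sfd(y,z)\}\bigr)_{y\in\cV}.
\]
Claim (1) holds because $2\sfd(v,e)=1$ when $v$ is an endpoint of $e$. In (2) there are $M/2$ terms, each at most $2d_a$. For the $M/4$ odd values of $j$ in $[M/4,3M/4]$, the coordinate $y=v$ shows that the term equals $2d_a$, because $2d_a\le M/4$.
\end{proof}

\subsection{A single stack}

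We now realize the plates as subsets of $\R^n$. Put
\[
\delta=\frac1{8\sqrt m},\qquad I=[\delta,1-\delta].
\]
Let $S=(0,1)^d$ and let $S'\subset S$ be a closed concentric cube with $|S'|\ge1/2$. Since $d\ge2$, F\'ary's theorem \cite{Fary} lets us draw $(\cV,\cE\cup\cA)$ in the interior of $S'$ with straight segments that meet only at common endpoints. We identify vertices with points, and edges and diagonals with segments.

Around each vertex $v$ take a closed cube $B_v'$ and a larger open cube $B_v$, both centred at $v$. Choose them so small that the closures $\overline B_v$ are pairwise disjoint subsets of $S'$, that $\overline B_v$ meets only segments ending at $v$, and that $\diam B_v$ is less than a quarter of the length of every segment.

For $g=\{v,w\}\in\cE\cup\cA$ use orthonormal coordinates $(s,y)\in\R\times\R^{d-1}$, with origin at the midpoint of $g$ and with $g$ on the $s$-axis. Put
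\[
R_g=\{|s|<l_g,\ |y|_\infty<r\},\qquad R_g'=\{|s|\le l_g',\ |y|_\infty\le r'\}.
\]
Here $l_g'<l_g<|v-w|/2$, the points $(\pm l_g',0)$ lie in the interiors of $B_v'$ and $B_w'$, and $(r'/r)^{d-1}=1-\delta$. We take $r$ so small that:
\begin{itemize}
\item the boxes $R_g$ are pairwise disjoint subsets of $S'$, and $R_g$ meets no cube $B_{v'}$ other than $B_v$ and $B_w$;
\item for some $\kappa>0$, one of the two ends $R_g'\cap\{\pm s\ge l_g'-\kappa\}$ lies in $B_v'$ and the other in $B_w'$.
\end{itemize}
For $a\in\cA$ let $\Sigma_a=R_a'\cap\{s=0\}$. These cross-sections have a common measure $\sigma=(2r')^{d-1}$. From now on $C_m$ denotes constants that depend only on $m$, $n$ and these boxes.

For each box $P$ among $S$, $B_v$, $R_g$, with inner box $P'$, set
\[
\tau_P=\min\Bigl\{1,\frac{\dist(\cdot,\R^d\setminus P)}{\dist(P',\R^d\setminus P)}\Bigr\}.
\]
This function is piecewise affine, is positive exactly on $P$, and equals $1$ on $P'$. Let $\beta\in(0,2^{-m}]$ be a constant, to be fixed in Lemma \ref{lma:stack}. For $0\le j\le M$ define a thickness $\tau_j$ and a compact set $K_j\subset\{\tau_j>0\}$ by
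\[
\begin{array}{lll}
\tau_j=\tau_S, & K_j=S', & \text{if } j\in\{0,M\},\\[4pt]
\tau_j=\max\bigl\{\sum_{v\in\cV}\tau_{B_v},\ \beta\sum_{a\in\cA}d_a\tau_{R_a}\bigr\},\quad & K_j=\bigcup_{v\in\cV}B_v'\cup\bigcup_{a\in\cA}R_a',\quad & \text{if } j\text{ is odd},\\[4pt]
\tau_j=\sum_{e\in\cE}\tau_{R_e}, & K_j=\bigcup_{e\in\cE}R_e', & \text{otherwise}.
\end{array}
\]

To a point $x$ with $\tau_j(x)>0$ we attach a plate $p_j(x)$. For $j\in\{0,M\}$ it is $j$. For the other even $j$ it is $(j,e)$ if $x\in R_e$. For odd $j$ it is $(j,v)$ if $x$ lies in $B_v$, or in the open half of a box $R_a$, $a\in\cA$, that meets $B_v$. The last rule leaves out only the middle cross-sections of the boxes $R_a$. A box $R_e$ meets no $R_a$, and it meets $B_v$ only if $v$ is an endpoint of $e$. Therefore
\begin{equation}\label{eq:onechain}
\text{all the plates attached to a given point $x$ belong to one chain.}
\end{equation}

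Put $\phi_j=\sum_{i<j}\tau_i$ for $0\le j\le M+1$, and $\Lambda=\max_j\Lip(\phi_j)$. Given an integer $N$, define $\eta$ by
\begin{equation}\label{eq:eta}
\eta\,\beta\,\sigma\sqrt m\,4^m=\frac1N .
\end{equation}
Once $\beta$ is fixed, we take $N$ so large that
\begin{equation}\label{eq:N}
\eta\le1\qquad\text{and}\qquad2N\eta^2\Lambda^2\le1 .
\end{equation}
This is possible because $\eta$ is a constant multiple of $1/N$.

\begin{definition}
Let $q=x_0+\ell S$ be a cube, and let $A\colon\R^d\to\R$ be affine with $|\nabla A|\le1$. For $x\in\overline S$ and $\theta\in[0,1]$ put
\[
\Theta_j(x,\theta)=\Bigl(x_0+\ell x,\ A(x_0+\ell x)+\ell\eta\bigl(\phi_j(x)+\theta\tau_j(x)\bigr)\Bigr).
\]
The \emph{stack} over $q$ on the graph of $A$ is $Z=\bigcup_j\Theta_j(\overline S\times[0,1])$. Its $j$th \emph{layer} is the open set $\Theta_j(\{\tau_j>0\}\times(0,1))$. Its \emph{core} is the compact set
\[
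\core Z=\bigcup_j\Theta_j(K_j\times I).
\]
Its \emph{walls} are the sets $\Theta_j(\Sigma_a\times I)$ with $a\in\cA$ and $j$ odd, and $W_Z$ is their union.
\end{definition}

Every $\tau_i$ is constant on $\Sigma_a$, and $\tau_j=\beta d_a$ there when $j$ is odd. So the walls are pairwise disjoint vertical parallelepipeds in the core, and
\begin{equation}\label{eq:area}
\cH^{n-1}\bigl(\Theta_j(\Sigma_a\times I)\bigr)=(1-2\delta)\,|q|\,\eta\beta\sigma\,d_a .
\end{equation}

Let $u$ be a function that belongs to $W^{1,1}(O\setminus W_Z)$ for some open set $O\supset\core Z$. For $\theta\in I$ we call the points of $\bigcup_j\Theta_j(K_j\times\{\theta\})$ \emph{marked}. If $z_0,\dots,z_r$ are the marked points on the line $\{x\}\times\R$, listed from bottom to top, we put
\[
X_Z(x,\theta)=\exc\bigl(u(z_0),\dots,u(z_r)\bigr),\qquad Y_Z(x,\theta)=|u(z_r)-u(z_0)| .
\]
Both are zero if the line has no marked points. These functions are well defined for almost every $(x,\theta)$.

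\begin{lemma}\label{lma:stack}
If $\beta$ is small enough, depending only on $m$, $n$ and the boxes, then for all $N$, $Z$ and $u$ as above
\[
\int_{W_Z}|[u]|\,\d\cH^{n-1}\le6\int_{\core Z}|\nabla u|+\int_I\int_{\R^d}\Bigl(X_Z+\frac2N\,Y_Z\Bigr)\,\d x\,\d\theta .
\]
\end{lemma}

\begin{proof}
All terms scale like $\ell^d$, so we may assume that $q=S$. Put $u_j=u\circ\Theta_j$. The map $\Theta_j$ is bi-Lipschitz on $K_j\times I$, with Jacobian $\eta\tau_j(x)$. For fixed $\theta$ it parametrizes a graph of slope at most $1+\eta\Lambda\le2$, so that $|\nabla_xu_j|\le3|\nabla u|\circ\Theta_j$. Hence
\begin{equation}\label{eq:G}
\eta\int_IG(\theta)\,\d\theta\le3\int_{\core Z}|\nabla u|,\qquad\text{where }G(\theta)=\sum_{j=0}^M\int_{K_j}\tau_j|\nabla_xu_j(x,\theta)|\,\d x .
\end{equation}
Also,
\begin{equation}\label{eq:J}
\int_{W_Z}|[u]|\,\d\cH^{n-1}=\eta\int_IJ(\theta)\,\d\theta,\qquad\text{where }J(\theta)=\sum_{a\in\cA}\ \sum_{j\text{ odd}}\beta d_a\int_{\Sigma_a}|[u_j](\cdot,\theta)|\,\d\cH^{d-1}.
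\end{equation}
For almost every $\theta$, each slice $u_j(\cdot,\theta)$ is a Sobolev function in the interior of $K_j$, away from the sets $\Sigma_a$ if $j$ is odd, and its traces on $\Sigma_a$ are those of $u_j$. We fix such a $\theta$ and drop it from the notation.

Assign the box $S'$ to the plates $0$ and $M$, the box $B_v'$ to $(j,v)$, and the box $R_e'$ to $(j,e)$. For a plate $p$ in position $j$ with box $P_p$, let $c(p)$ be the mean of $u_j$ over $P_p$. Since $\tau_j=1$ on $P_p$, the Poincar\'e inequality gives
\begin{equation}\label{eq:poinc}
\int_{P_p}|u_j-c(p)|\,\d x\le C_mG,
\end{equation}
with $C_m$ independent of $\beta$ and $N$.

{\sc Step 1:} We compare the jumps with the values of $c$. Let $a=\{v,w\}\in\cA$ and let $j$ be odd. Suppose that the end of $R_a'$ with $s>0$ lies in $B_w'$. Integrate along the segments parallel to the $s$-axis from $\Sigma_a$ to this end, and average over the endpoint. This gives
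\[
\int_{\Sigma_a}|u_j(0^+,y)-c(j,w)|\,\d y\le\int_{R_a'\cap\{s>0\}}|\nabla_xu_j|\,\d x+\frac1\kappa\int_{B_w'}|u_j-c(j,w)|\,\d x .
\]
The same holds on the other side with $v$. We multiply by $\beta d_a$ and sum. The boxes $R_a'$ are disjoint and $\beta d_a\le\tau_j$ on $R_a'$, so the gradient terms add up to at most $G$. Using \eqref{eq:poinc} and then Lemma \ref{lma:scalar}, we obtain
\begin{equation}\label{eq:step1}
\begin{aligned}
J&\le G+\beta C_mG+\beta\sigma\sum_{a=\{v,w\}}d_a\sum_{j\text{ odd}}|c(j,v)-c(j,w)|\\
&\le G+\beta C_m\bigl(G+\Exc(c)\bigr)+\beta\sigma\sqrt m\,4^m|c(M)-c(0)| .
\end{aligned}
\end{equation}

{\sc Step 2:} We compare $c$ with the values of $u$ on vertical lines. Let $v$ be an endpoint of $e\in\cE$, and let $p_0,\dots,p_M$ be the chain of $(v,e)$. The set $B_v'\cap R_e'$ has positive measure and lies in every box $P_{p_j}$. For $x$ in this set we have $X_Z(x)=\exc(u_0(x),\dots,u_M(x))$, and thus
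\[
\exc\bigl(c(p_0),\dots,c(p_M)\bigr)\le X_Z(x)+2\sum_{j=0}^M|u_j(x)-c(p_j)| .
\]
Averaging over $x$, using \eqref{eq:poinc} and summing over the chains gives
\[
\Exc(c)\le C_m\Bigl(G+\int X_Z\,\d x\Bigr).
\]
On $S'$ we have $Y_Z=|u_M-u_0|$. Since $|S'|\ge1/2$, it follows that $|c(M)-c(0)|\le2\int Y_Z\,\d x$.

{\sc Step 3:} Inserting these two bounds in \eqref{eq:step1}, we get
\[
J\le G+\beta C_m\Bigl(G+\int X_Z\,\d x\Bigr)+2\beta\sigma\sqrt m\,4^m\int Y_Z\,\d x .
\]
We fix $\beta$ so that $\beta C_m\le1$ for this last constant $C_m$. Now multiply by $\eta\le1$ and integrate over $\theta\in I$. The claim follows from \eqref{eq:eta}, \eqref{eq:G} and \eqref{eq:J}.
\end{proof}

\subsection{Iterating the construction}

\begin{proof}[Proof of Theorem \ref{thm:walls}]
{\sc Step 1:} We construct polyhedral maps $f_0,\dots,f_N$ and $N$ generations of stacks. Let $f_0=\chi_{(0,1)^n}$. For a non-vertical face $P$ of $f_i$, let $P^\flat$ be its projection to $\R^d$, and let $A_P$ be the affine function whose graph contains $P$. Let $f_P^-$ and $f_P^+$ be the values of $f_i$ below and above $P$, and put $\lambda_P=\|f_P^+-f_P^-\|$. We maintain the following properties.
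\begin{enumerate}
\item[(i)] The map $f_i$ has compact support in $U$, and $\|f_i\|\le1$.
\item[(ii)] With sums over the non-vertical faces of $f_i$,
\[
\sum_P\lambda_P|P^\flat|=2\qquad\text{and}\qquad\sum_P\lambda_P|P^\flat|\,|\nabla A_P|^2\le2i\eta^2\Lambda^2 .
\]
\item[(iii)] No non-vertical face of $f_i$ meets the core of a stack of generation at most $i$.
\end{enumerate}
They hold for $i=0$.

Suppose that they hold for some $i<N$. By (ii) and \eqref{eq:N}, the faces with $|\nabla A_P|\le1$ contribute at least $1$ to the first sum in (ii). For each such face choose finitely many cubes, with pairwise disjoint closures contained in $P^\flat$, that cover at least half of $P^\flat$. Over each cube put a stack on the graph of $A_P$. These stacks form generation $i+1$.

The height of a stack is proportional to the side of its cube. So by (iii), if we take very small cubes inside a fixed compact subset of each $P^\flat$, we can ensure the following. The new stacks lie in $U$, are pairwise disjoint, and are disjoint from all earlier cores. Moreover, in a neighbourhood of each stack, $f_i$ equals $f_P^-$ below the graph of $A_P$ and $f_P^+$ above it. Write $q_Z$ for the cube of the stack $Z$, and $\lambda_Z=\lambda_P$. Then
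\begin{equation}\label{eq:weight}
\frac12\le\sum_{Z\text{ in generation }i+1}\lambda_Z|q_Z|\le2 .
\end{equation}

The map $f_{i+1}$ has new coordinates indexed by $\cV$. Outside the new stacks put $f_{i+1}=(f_i,0)$. In the $j$th layer of a new stack put
\begin{equation}\label{eq:newmap}
f_{i+1}\bigl(\Theta_j(x,\theta)\bigr)=\Bigl(f_P^-+\frac jM(f_P^+-f_P^-),\ \frac{\lambda_P}M\,\psi(p_j(x))\Bigr).
\end{equation}
This map is polyhedral. It satisfies (i), because $\lambda_P\le2$ and $\|\psi\|\le M/2$.

Let us find its jumps in a new stack. The layers $0$ and $M$ are present over the whole cube and carry the values $(f_P^-,0)$ and $(f_P^+,0)$. So there is no jump across the boundary of the stack. Inside a layer, $f_{i+1}$ jumps only when $j$ is odd, and only across the vertical sets lying over the middle cross-sections of the boxes $R_a$. This and the choice of the stacks give (iii).

Suppose that $j<j'$ are consecutive among the layers present over a point $x$. By \eqref{eq:onechain} and Lemma \ref{lma:vector}(1), the jump between them has norm exactly $\lambda_P(j'-j)/M$. It occurs where the $j'-j$ graphs corresponding to $\phi_{j+1},\dots,\phi_{j'}$ coincide. Thus the part of $P$ over the cube $q$ is replaced by the $M$ graphs
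\[
x_0+\ell x\mapsto A_P(x_0+\ell x)+\ell\eta\phi_j(x),\qquad j=1,\dots,M,
\]
each with weight $\lambda_P/M$. The first sum in (ii) is therefore unchanged. Since $\int_S\nabla\phi_j=0$, the contribution of this part to the second sum becomes
\[
\frac{\lambda_P|q|}M\sum_{j=1}^M\int_S|\nabla A_P+\eta\nabla\phi_j|^2\,\d x\le\lambda_P|q|\bigl(|\nabla A_P|^2+\eta^2\Lambda^2\bigr).
\]
With \eqref{eq:weight} this proves (ii) for $i+1$.

Finally, put $f=f_N$, and let $W$ be the union of the walls of all the stacks. The cores are pairwise disjoint, hence so are the walls. Later stacks avoid a neighbourhood of each core, so (3) holds.

{\sc Step 2:} We prove (2). By (ii) and \eqref{eq:N}, the non-vertical faces of $f$ carry the variation
\[
\sum_P\lambda_P|P^\flat|\sqrt{1+|\nabla A_P|^2}\le3 .
\]
Vertical faces are never altered by later stacks. Those of $f_0$ carry the variation $2d$.

The other vertical faces are indexed by a stack $Z$, a diagonal $a=\{v,w\}$ and an odd $j$. The jump there has norm $\lambda_Z\|\psi(j,v)-\psi(j,w)\|/M$. By \eqref{eq:area}, Lemma \ref{lma:vector}(2), \eqref{eq:sumsq} and \eqref{eq:eta},
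\[
|Df|(W_Z)\ge(1-2\delta)\,\lambda_Z|q_Z|\,\eta\beta\sigma\sum_a\frac{d_a^2}2\ge\frac38\,\lambda_Z|q_Z|\,\frac{\sqrt m}N .
\]
Summing over the $N$ generations and using \eqref{eq:weight} gives $|Df|(W)\ge\sqrt m/8$.

The whole vertical face indexed by $(Z,a,j)$ has area at most $(1-\delta)^{-1}|q_Z|\eta\beta\sigma d_a$. So its part outside the wall has area at most $4\delta|q_Z|\eta\beta\sigma d_a$. By the same computation, now with the upper bounds, these parts together carry the variation at most $8\delta\sqrt m=1$. Hence $|Df|(\R^n\setminus W)\le3+2d+1=2n+2$.

{\sc Step 3:} We prove (1). The walls are vertical, so almost every vertical line misses $W$. Choose a representative of $u$ that is absolutely continuous in $U$ on almost every vertical line. Fix such a line $\{x\}\times\R$, fix $\theta\in I$, and put
\[
\omega(x)=\int_{-1}^2|\partial_tu(x,t)|\,\d t .
\]
The segment between the lowest and the highest marked point of a stack lies in that stack. Stacks of one generation are disjoint, so $\sum_ZY_Z(x,\theta)\le N\omega(x)$.

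The excesses satisfy a better bound. Add the marked points to the line one stack at a time, in order of generation, and follow the variation of $u$ along the finite set obtained so far. When we reach a stack with marked points $z_0,\dots,z_r$, the segment $[z_0,z_r]$ contains no earlier point, because the stack avoids the earlier cores and the other stacks of its generation. Adding $z_0$ and $z_r$ does not decrease the variation. Adding the points between them then increases it by exactly $X_Z(x,\theta)$. The final variation is at most $\omega(x)$, so $\sum_ZX_Z(x,\theta)\le\omega(x)$.

We now sum Lemma \ref{lma:stack} over all stacks. Since the cores are disjoint,
\[
\int_W|[u]|\,\d\cH^{n-1}\le6\int_{U\setminus W}|\nabla u|+3\int_{(-1,2)^d}\omega\,\d x\le9\int_{U\setminus W}|\nabla u| .\qedhere
\]
\end{proof}

\section{Extension domains in dimension at least three}\label{sec:domain}

In this section we open the walls into thin holes and prove Theorem \ref{thm:counter}.

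\begin{lemma}\label{lma:holes}
For every $m\ge1$ there is a domain $D$, obtained from $U$ by removing finitely many pairwise disjoint compact convex polytopes, and a map $g=(g_1,\dots,g_k)\in C_c^\infty(U;\ell_\infty^k)$, such that the following hold.
\begin{enumerate}
\item There is a linear extension operator $T\colon W^{1,1}(D)\to W^{1,1}(U)$ with
\[
\|Tu\|_{L^1(U)}\le C\|u\|_{L^1(D)}\qquad\text{and}\qquad\|\nabla Tu\|_{L^1(U)}\le C\|\nabla u\|_{L^1(D)},
\]
where $C$ is an absolute constant.
\item $\|g\|\le1$ and $\int_D\|\nabla g\|\le2n+3$.
\item If $G_l\in BV(U)$, $G_l=g_l$ almost everywhere on $D$, and $|DG_l|\le\nu$ for $l=1,\dots,k$, then $\nu(U)\ge\sqrt m/9$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $W_i$ and $f$ from Theorem \ref{thm:walls}. Near $W_i$ use orthonormal coordinates $(y,s)\in\R^{n-1}\times\R$ with $W_i\subset\{s=0\}$. Let $\partial W_i$ be the relative boundary of $W_i$. For $y\in W_i$ put $b(y)=\gamma\dist(y,\partial W_i)$, and let
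\[
H_i=\{y\in W_i,\ |s|\le b(y)\},\qquad\widehat H_i=\{y\in W_i,\ |s|\le3b(y)\}.
\]
These are convex polytopes. Choose $\gamma\in(0,1]$ so small that the sets $\widehat H_i$ are pairwise disjoint subsets of $U$ and $f$ is constant on $\widehat H_i\cap\{s>0\}$ and on $\widehat H_i\cap\{s<0\}$. Put $D=U\setminus\bigcup_iH_i$.

{\sc Step 1:} We prove (1). Let $\Psi(y,s)=(y,\operatorname{sgn}(s)b(y)+s/2)$ if $y\in W_i$ and $0<|s|<2b(y)$, and let $\Psi$ be the identity elsewhere. This is a homeomorphism of $U\setminus W$ onto $D$, and it is locally bi-Lipschitz with an absolute constant. For $u\in W^{1,1}(D)$, Theorem \ref{thm:walls}(1) applied to $u\circ\Psi$ gives
\begin{equation}\label{eq:across}
\sum_i\int_{W_i}|u(y,b(y))-u(y,-b(y))|\,\d y\le C\int_D|\nabla u| ,
\end{equation}
where the values are traces.

Put $Tu=u$ on $D$. In $H_i$, with $b=b(y)$, put
\[
Tu(y,s)=\frac{b+s}{2b}\,u(y,2b-s)+\frac{b-s}{2b}\,u(y,-2b-s).
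\]
The two reflections $(y,s)\mapsto(y,\pm2b-s)$ preserve volume, are bi-Lipschitz with an absolute constant, and map the interior of $H_i$ into $\widehat H_i\setminus H_i$. This gives the $L^1$ bound.

The gradients of the two coefficients have size at most $1/b$ and add up to zero. Furthermore, for almost every $y\in W_i$,
\[
\frac1b\int_{-b}^b|u(y,2b-s)-u(y,-2b-s)|\,\d s\le2|u(y,b)-u(y,-b)|+2\int_{b<|s|<3b}|\partial_su(y,s)|\,\d s .
\]
Together with \eqref{eq:across}, this gives the bound for the gradient. The traces from the two sides agree on $\{|s|=b(y)>0\}$, so $Tu\in W^{1,1}(U\setminus\bigcup_i\partial W_i)$. The compact set $\bigcup_i\partial W_i$ is $\cH^{n-1}$-null and hence removable for $W^{1,1}$.

{\sc Step 2:} Put $g=f*\rho_\varepsilon$ with $\varepsilon$ small. The set $\overline D$ meets $W$ only in the $|Df|$-null set $\bigcup_i\partial W_i$. Hence
\[
\int_D\|\nabla g\|\le|Df|(B(D,\varepsilon))\xrightarrow[\varepsilon\to0]{}|Df|(\overline D)\le2n+2,
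\]
and (2) holds for small $\varepsilon$.

Let $f^\pm$ be the two values of $f$ in $\widehat H_i$, and let $W_i^\varepsilon=\{y\in W_i:b(y)>4\varepsilon\}$. If $y\in W_i^\varepsilon$ and $\frac32b(y)<\pm s<2b(y)$, then $(y,s)\in D$ and $g(y,s)=f^\pm$. Choose a coordinate $l$ with $|f_l^+-f_l^-|=\|f^+-f^-\|$. Slicing $G_l$ in the $s$-direction gives
\[
\nu(\widehat H_i)\ge|DG_l|(\widehat H_i)\ge\|f^+-f^-\|\,\cH^{n-1}(W_i^\varepsilon).
\]
As $\varepsilon\to0$, the sum over $i$ of the right-hand sides tends to $|Df|(W)\ge\sqrt m/8$. So (3) holds for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
For $i\ge1$, let $D_i$ and $g^i\colon U\to\ell_\infty^{k_i}$ be given by Lemma \ref{lma:holes} with $m=4^i$, and extend $g^i$ by zero. Choose similarities $L_i(x)=x_i+r_ix$, with $r_i\le1$, such that the cubes $U_i=L_i(U)$ have pairwise disjoint closures in $B(0,1)\setminus\{0\}$ and converge to the origin. The set
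\[
\Omega=B(0,1)\setminus\Bigl(\{0\}\cup\bigcup_iL_i(U\setminus D_i)\Bigr)
\]
is a bounded domain.

The two estimates in Lemma \ref{lma:holes}(1) are invariant under scaling. Applying the operator in each $U_i$, we extend $u\in W^{1,1}(\Omega)$ to a function in $W^{1,1}(B(0,1)\setminus\{0\})=W^{1,1}(B(0,1))$ with comparable norm. We then extend from the ball to $\R^n$. So $\Omega$ is a $W^{1,1}$-extension domain, and (E2) gives the rest of (1).

Suppose that $V$ does not have finite cotype. Take $J_i\colon\ell_\infty^{k_i}\to V$ as in \eqref{eq:cotype}, and put
\[
f=\sum_{i=1}^\infty2^{-i}r_i^{1-n}\,J_i\circ g^i\circ L_i^{-1}.
\]
This map is smooth away from the origin. By Lemma \ref{lma:holes}(2), the $i$th term has norm at most $C(n)2^{-i}$ in $W^{1,1}(\Omega;V)$. Hence $f\in W^{1,1}(\Omega;V)$.

Assume that $F\in BV(\R^n;V)$ agrees with $f$ almost everywhere on $\Omega$. By the Hahn--Banach theorem there are functionals $\varphi_{i,l}\in V^*$ of norm at most $1$ with $\varphi_{i,l}(J_iz)=z_l$. On $\Omega\cap U_i$ we have $\varphi_{i,l}\circ F=2^{-i}r_i^{1-n}g^i_l\circ L_i^{-1}$, and $|D(\varphi_{i,l}\circ F)|\le|DF|$. After rescaling, Lemma \ref{lma:holes}(3) gives
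\[
|DF|(U_i)\ge2^{-i}\,\frac{\sqrt{4^i}}9=\frac19\qquad\text{for every }i .
\]
This contradicts the finiteness of $|DF|$.
\end{proof}

\begin{remark}\label{rem:positive}
Take $V=c_0$ in this proof, with $J_i$ the inclusions onto disjoint blocks of coordinates. The coordinates $u_l$ of $f$ satisfy $|u_l|+|\nabla u_l|\le\|f\|+\|\nabla f\|\in L^1(\Omega)$. The proof shows that, however their $BV$ extensions are chosen, no finite measure dominates all of the variation measures. So $\Omega$ has no extension operator $T$, linear or not, with
\[
|\nabla Tu|\le\mathcal K(|u|+|\nabla u|)
\]
for an order-preserving map $\mathcal K\colon L^1_+(\Omega)\to L^1_+(\R^n)$.

The individual terms in the sum defining $f$ also show that the analogue of Theorem \ref{thm:compact} fails for the compact set $\overline\Omega\subset\R^n$.
\end{remark}

\section{Extension sets in the Euclidean plane}\label{sec:plane}

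In this section we prove Theorems \ref{thm:compact} and \ref{thm:domain}. We use two results on planar graphs. In both, $G$ is a finite connected graph drawn in the plane, with nonnegative edge lengths and path pseudometric $\sfd_G$, and $C$ is an absolute constant.

\begin{theorem}[Kumar {\cite[Theorem 6 of the arXiv version]{Kumar}}]\label{thm:kumar}
There is a map $z$ from the vertices of $G$ to some $\ell_1^k$ such that $\|z(x)-z(y)\|_1\le\sfd_G(x,y)$ for every edge $xy$, and $\sfd_G(x,y)\le C\|z(x)-z(y)\|_1$ whenever $x$ and $y$ lie on a common face.
\end{theorem}

\begin{theorem}[Lee and Naor \cite{LN}]\label{thm:LN}
Every map from a set of vertices of $G$ to a Banach space that is $1$-Lipschitz for $\sfd_G$ has a $C$-Lipschitz extension to all the vertices.
\end{theorem}

The recent preprint \cite{OpenAI} removes the restriction to common faces in Theorem \ref{thm:kumar}. We do not use it.

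\subsection{Compact $BV$-extension sets}

The $BV$-norm contains an $L^1$ term, so we must also control the size of the $\ell_1$-valued map. The next lemma does this by a known truncation of $\ell_1$ distances; compare \cite{MN}.

\begin{lemma}\label{lma:trunc}
Let $\cT$ be a finite set, and let $z\colon\cT\to\ell_1^k$ and $\mu\colon\cT\to[0,\infty)$. Write $\varrho(x,y)=\|z(x)-z(y)\|_1$. There is a map $z'\colon\cT\to\ell_1^{k'}$ with $\|z'(x)\|_1\le C\mu(x)$ and
\[
C^{-1}\min\{\varrho(x,y),\mu(x)+\mu(y)\}\le\|z'(x)-z'(y)\|_1\le C\bigl(\varrho(x,y)+|\mu(x)-\mu(y)|\bigr)
\]
for all $x,y\in\cT$, where $C$ is absolute.
\end{lemma}

\begin{proof}
Let $i\in\mathbb Z$. Cut the coordinate axes of $\R^k$ at the points of independent Poisson processes of intensity $2^{-i}$, and give the resulting boxes independent random signs. Let $z_i(x)$ be $2^i$ times the sign of the box containing $z(x)$. Only finitely many sign patterns occur on $\cT$, so we may regard $z_i$ as a map into a finite-dimensional $\ell_1$ space. It satisfies
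\[
\|z_i(x)\|_1=2^i,\qquad\|z_i(x)-z_i(y)\|_1=2^i\bigl(1-e^{-2^{-i}\varrho(x,y)}\bigr).
\]
The last quantity lies between $\frac12\min\{\varrho(x,y),2^i\}$ and $\varrho(x,y)$.

Let $\chi\colon\R\to[0,1]$ be $2$-Lipschitz, equal to $1$ on $[1,4]$ and to $0$ outside $(1/2,8)$. Put
\[
z'(x)=\mu(x)\oplus\bigoplus_i\chi(2^{-i}\mu(x))\,z_i(x).
\]
For each $x$ at most four indices $i$ contribute, and they satisfy $2^i<2\mu(x)$. This gives both upper bounds.

For the lower bound assume that $\mu(x)\le\mu(y)$. If $\mu(y)\ge2\mu(x)$, the first coordinate suffices. Otherwise choose $i$ with $2^i\le\mu(x)<2^{i+1}$. Then $\chi(2^{-i}\mu(x))=\chi(2^{-i}\mu(y))=1$ and $\mu(x)+\mu(y)\le6\cdot2^i$, so the $i$th block suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
Here $C$ denotes constants that depend only on $E$. We may assume that $|E|>0$ and that $\int_E(\|f\|+\lip_af)>0$, since otherwise $F=0$ will do. By (E1), every Lipschitz function $u$ agrees almost everywhere on $E$ with some $\tilde u\in BV(\R^2)$ satisfying
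\begin{equation}\label{eq:hyp}
|D\tilde u|(\R^2)\le C\int_E(|u|+|\nabla u|)\,\d x .
\end{equation}
We replace $E$ by the support of the Lebesgue measure restricted to $E$. This removes only a null set, so \eqref{eq:hyp} still holds, and (E3) now applies at every point of $E$.

Fix an integer $R$ with $E\subset[-R+2,R-2]^2$, and put $Q=[-R,R]^2$. Let $h>0$ be small, with $1/h$ an integer. Let $G$ be the grid graph on $h\mathbb Z^2\cap Q$, let $\cT$ be the set of vertices at distance at most $3h$ from $E$, and let $H$ be the subgraph induced by $\cT$. For a map $w$ into a normed space, defined on $\cT$ or on all the vertices respectively, put
\[
\cN(w)=h^2\sum_{x\in\cT}\|w(x)\|+h\sum_{xy\in H}\|w(x)-w(y)\|,\qquad\cD(w)=h\sum_{xy\in G}\|w(x)-w(y)\| .
\]
We write $\mathcal Iw$ for the piecewise bilinear interpolation of a map on the grid. Every grid square that meets $B(E,h)$ has its four corners in $\cT$.

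{\sc Step 1:} We show that every $w\colon\cT\to\R$ has an extension $\hat w$ to $G$ with $\cD(\hat w)\le C\cN(w)$.

Extend $w$ by zero, and apply \eqref{eq:hyp} to $u=\mathcal Iw$. This gives $\tilde u$ with $|D\tilde u|(\R^2)\le C\cN(w)$. Let $w'(x)$ be the mean of $\tilde u$ over $B(x,h)$. By the Poincar\'e inequality, $\cD(w')\le C\cN(w)$.

Let $x\in\cT$, and choose $p\in E$ with $|p-x|\le3h$. The grid points in $\overline B(p,3h)$ span a connected subgraph of $H$. It contains $x$ and the corners of all squares that meet $B(p,h)$. So on $B(p,h)$,
\[
|u-w(x)|\le\sum_{yy'\in H,\ y,y'\in B(x,7h)}|w(y)-w(y')| .
\]
By (E3) and the Poincar\'e inequality,
\[
|w'(x)-u_{E\cap B(p,h)}|=|w'(x)-\tilde u_{E\cap B(p,h)}|\le Ch^{-1}|D\tilde u|(B(x,4h)).
\]
The balls involved have bounded overlap, so $h\sum_{x\in\cT}|w'(x)-w(x)|\le C\cN(w)$. We can thus take $\hat w=w$ on $\cT$ and $\hat w=w'$ elsewhere.

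{\sc Step 2:} We replace $f$ by an $\ell_1$-valued map. Call $x,y\in\cT$ \emph{linked} if they are joined by a path in $G$ with no interior vertex in $\cT$. Such a path is either an edge of $H$, or it avoids the drawing of $H$ except at its endpoints. So linked vertices in the same component of $H$ lie on a common face of that component.

Give each edge $xy$ of $H$ the length $\|f(x)-f(y)\|$. The resulting path distance dominates $\|f(x)-f(y)\|$. Apply Theorem \ref{thm:kumar} to each component of $H$, and translate the images far apart. We obtain $z\colon\cT\to\ell_1^k$ such that $\|z(x)-z(y)\|_1\le\|f(x)-f(y)\|$ on the edges of $H$, and $\|f(x)-f(y)\|\le C\|z(x)-z(y)\|_1$ for linked pairs. Lemma \ref{lma:trunc} with $\mu=\|f\|$ then gives $z'\colon\cT\to\ell_1^{k'}$ with $\cN(z')\le C\cN(f)$ and
\begin{equation}\label{eq:linked}
\|f(x)-f(y)\|\le C\|z'(x)-z'(y)\|_1\qquad\text{for all linked }x,y .
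\end{equation}

{\sc Step 3:} We extend $f$ to the grid. For $\ell_1$-valued maps, both $\cN$ and $\cD$ are the sums of their values on the coordinates. So Step 1 gives an extension $\hat z$ of $z'$ to $G$ with $\cD(\hat z)\le C\cN(f)$.

Give each edge $xy$ of $G$ the length $\|\hat z(x)-\hat z(y)\|_1$. A path between two vertices of $\cT$ splits into paths between linked pairs. Hence, by \eqref{eq:linked}, $f|_\cT$ is $C$-Lipschitz for the path distance of $G$. By Theorem \ref{thm:LN} it has a $C$-Lipschitz extension $\hat f$ to all the vertices. Therefore
\[
\cD(\hat f)\le C\cD(\hat z)\le C\cN(f).
\]

{\sc Step 4:} We return to the plane. Put $\zeta=\max\{0,1-\dist(\cdot,E)/h\}$ and
\[
F_1=\zeta f+(1-\zeta)\,\mathcal I\hat f\qquad\text{on }Q .
\]
This map is Lipschitz and equals $f$ on $E$. Let $L_h(x)=\Lip(f,B(x,4h))$. On $B(E,h)$ the map $\mathcal I\hat f$ interpolates $f$, so that $\|f-\mathcal I\hat f\|\le2hL_h$ there. Consequently,
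\[
\int_Q\|\nabla F_1\|\le C\cD(\hat f)+C\int_{B(E,h)}L_h\le C\int_{B(E,4h)}(\|f\|+L_h).
\]
As $h\to0$, the last integral tends to $\int_E(\|f\|+\lip_af)>0$, because $E$ is closed. We fix $h$ so that it is at most twice this limit. The Poincar\'e inequality on $Q$ gives
\[
\int_Q\|F_1\|\le C\int_Q\|\nabla F_1\|+C\int_E\|f\| .
\]
To obtain $F$, multiply $F_1$ by a fixed Lipschitz cutoff function that equals $1$ on $E$ and vanishes outside $Q$.
\end{proof}

\subsection{From compact sets to domains}

\begin{proof}[Proof of Theorem \ref{thm:domain}]
By (E2), $\overline\Omega$ is a compact $BV$-extension set and $|\partial\Omega|=0$. Let $\mathcal X(V)$ be the closure in $W^{1,1}(\Omega;V)$ of the restrictions of maps in $C_c^\infty(\R^2;V)$. Every $f\in\mathcal X(V)$ is the sum of a series of such restrictions whose norms add up to at most $2\|f\|_{W^{1,1}}$. We apply Theorem \ref{thm:compact} to each term. This shows that $f$ has an extension to $W^{1,1}(\R^2;V)$ of norm at most $C\|f\|_{W^{1,1}}$, with $C$ depending only on $\Omega$.

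{\sc Step 1:} We show that every smooth $f\in W^{1,1}(\Omega;V)$ belongs to $\mathcal X(V)$. The range of $f$ is separable. So we may assume that $V$ is a closed subspace of $Y=C([0,1])$.

Let $P_k$ be the partial sum projections of a Schauder basis of $Y$. By dominated convergence, $P_kf\to f$ in $W^{1,1}(\Omega;Y)$. Each of the finitely many coordinates of $P_kf$ extends to $W^{1,1}(\R^2)$, so $P_kf\in\mathcal X(Y)$. Thus $f\in\mathcal X(Y)$, and $f$ has an extension $F\in W^{1,1}(\R^2;Y)$.

We use $F$ only to estimate the $V$-valued maps
\[
f_\varepsilon=\frac{(f\chi_\Omega)*\rho_\varepsilon}{\chi_\Omega*\rho_\varepsilon},\qquad0<\varepsilon<1 .
\]
By (E2), the denominator is bounded below on $\overline\Omega$ independently of $\varepsilon$. So $f_\varepsilon$ is smooth near $\overline\Omega$ and belongs to $\mathcal X(V)$. The operation $f\mapsto f_\varepsilon$ preserves constants. Subtracting $F_{B(x,\varepsilon)}$ and using the Poincar\'e inequality, we find for $x\in\Omega$ that
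\[
\|f_\varepsilon(x)\|+\|\nabla f_\varepsilon(x)\|\le C\varepsilon^{-2}\int_{B(x,\varepsilon)}(\|F\|+\|\nabla F\|).
\]
At distance more than $\varepsilon$ from $\partial\Omega$, the map $f_\varepsilon$ is the usual mollification of $f$. Hence
\[
\|f_\varepsilon-f\|_{W^{1,1}(\Omega;V)}\le o(1)+C\int_{B(\partial\Omega,2\varepsilon)}(\|F\|+\|\nabla F\|).
\]
This tends to $0$ with $\varepsilon$, because $|\partial\Omega|=0$.

{\sc Step 2:} Let $f\in W^{1,1}(\Omega;V)$ be arbitrary. We smooth it as in the real-valued case \cite{GR22}. Take a smooth partition of unity $\{\varphi_Q\}$ associated with a Whitney decomposition of $\Omega$, and put $f_1=\sum_Q\varphi_Qf_Q$. The Poincar\'e inequality on the enlarged Whitney squares gives
\[
\int_\Omega\Bigl(\|f_1\|+\|\nabla f_1\|+\frac{\|f-f_1\|}{\dist(\cdot,\partial\Omega)}\Bigr)\le C\|f\|_{W^{1,1}(\Omega;V)} .
\]
By Step 1, the smooth map $f_1$ has an extension with controlled norm.

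Let $\zeta_\varepsilon=\min\{1,\max\{0,\dist(\cdot,\R^2\setminus\Omega)/\varepsilon-1\}\}$. The last term in the integral shows that $\zeta_\varepsilon(f-f_1)$ converges in $W^{1,1}(\R^2;V)$ as $\varepsilon\to0$. The limit is the zero extension of $f-f_1$, and its norm is $\|f-f_1\|_{W^{1,1}(\Omega;V)}$. The sum of the two extensions is the required extension of $f$.
\end{proof}

Two cases remain open. We have not treated Banach-valued $BV$ maps on planar $BV$-extension domains that are not $W^{1,1}$-extension domains. For $n\ge3$, the implication $(W^{1,1})\Rightarrow(W^{1,1}_V)$ holds when $V=\ell_1$, by extending each coordinate, and it fails when $V$ does not have finite cotype. Our construction uses the maximum norm in \eqref{eq:newmap} to add coordinates at no cost, so it does not answer the following.

\begin{question}
Let $n\ge3$ and let $V$ be uniformly convex. Does every bounded $W^{1,1}$-extension domain in $\R^n$ satisfy $(W^{1,1}_V)$?
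\end{question}

\begin{thebibliography}{99}

\bibitem{BM} Yu.~D. Burago and V.~G. Maz'ya, \emph{Potential theory and function theory for irregular regions}, Consultants Bureau, New York, 1969.

\bibitem{CKLR} E. Caputo, J. Koivu, D. Lu\v{c}i\'c and T. Rajala, \emph{Closed $BV$-extension and $W^{1,1}$-extension sets}, arXiv:2503.15716.

\bibitem{CKR} E. Caputo, J. Koivu and T. Rajala, \emph{Sobolev, $BV$ and perimeter extensions in metric measure spaces}, arXiv:2302.10018.

\bibitem{CK} J. Cheeger and B. Kleiner, \emph{Metric differentiation, monotonicity and maps to $L^1$}, Invent. Math. \textbf{182} (2010), 335--370.

\bibitem{Fary} I. F\'ary, \emph{On straight line representation of planar graphs}, Acta Univ. Szeged. Sect. Sci. Math. \textbf{11} (1948), 229--233.

\bibitem{GIZ} M. Garc\'ia-Bravo, T. Ikonen and Z. Zhu, \emph{Extensions and approximations of Banach-valued Sobolev functions}, Math. Z. \textbf{305} (2023), Paper No. 67.

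\bibitem{GR22} M. Garc\'ia-Bravo and T. Rajala, \emph{Strong $BV$-extension and $W^{1,1}$-extension domains}, J. Funct. Anal. \textbf{283} (2022), Paper No. 109665.

\bibitem{GR26} M. Garc\'ia-Bravo and T. Rajala, \emph{Extension properties of planar subsets supporting a weak $(1,1)$-Poincar\'e inequality}, arXiv:2609.07790.

\bibitem{HKT} P. Haj{\l}asz, P. Koskela and H. Tuominen, \emph{Sobolev embeddings, extensions and measure density condition}, J. Funct. Anal. \textbf{254} (2008), 1217--1234.

\bibitem{HKST} J. Heinonen, P. Koskela, N. Shanmugalingam and J.~T. Tyson, \emph{Sobolev spaces on metric measure spaces}, Cambridge University Press, 2015.

\bibitem{Jones} P.~W. Jones, \emph{Quasiconformal mappings and extendability of functions in Sobolev spaces}, Acta Math. \textbf{147} (1981), 71--88.

\bibitem{KMS} P. Koskela, M. Miranda Jr. and N. Shanmugalingam, \emph{Geometric properties of planar $BV$-extension domains}, in: Around the research of Vladimir Maz'ya I, Springer, 2010, 255--272.

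\bibitem{KRZ} P. Koskela, T. Rajala and Y.~R.-Y. Zhang, \emph{Planar $W^{1,1}$-extension domains}, arXiv:2512.09167.

\bibitem{Kumar} N. Kumar, \emph{An approximate generalization of the Okamura--Seymour theorem}, SIAM J. Comput. \textbf{54} (2025), FOCS22-159--FOCS22-177; arXiv:2208.00795.

\bibitem{LN} J.~R. Lee and A. Naor, \emph{Extending Lipschitz functions via random metric partitions}, Invent. Math. \textbf{160} (2005), 59--95.

\bibitem{LR} J.~R. Lee and P. Raghavendra, \emph{Coarse differentiation and multi-flows in planar graphs}, Discrete Comput. Geom. \textbf{43} (2010), 346--362.

\bibitem{LLR} N. Linial, E. London and Y. Rabinovich, \emph{The geometry of graphs and some of its algorithmic applications}, Combinatorica \textbf{15} (1995), 215--245.

\bibitem{MP} B. Maurey and G. Pisier, \emph{S\'eries de variables al\'eatoires vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques des espaces de Banach}, Studia Math. \textbf{58} (1976), 45--90.

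\bibitem{MN} M. Mendel and A. Naor, \emph{Expanders with respect to Hadamard spaces and random graphs}, Duke Math. J. \textbf{164} (2015), 1471--1548.

\bibitem{NR} I. Newman and Y. Rabinovich, \emph{A lower bound on the distortion of embedding planar metrics into Euclidean space}, Discrete Comput. Geom. \textbf{29} (2003), 77--81.

\bibitem{OpenAI} OpenAI, \emph{Planar graph metrics embed into $L_1$ with constant distortion}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{Stein} E.~M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
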